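# Factoring Morita equivalences of finite groups: the Brauer–Picard group beyond the lazy case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lentner and Priel asked whether the Brauer–Picard group of $\mathrm{Rep}(G)$ is generated by, or is an ordered product of, autoequivalences of $\mathrm{Vec}_G$, autoequivalences of $\mathrm{Rep}(G)$, and partial dualizations. They proved such a factorization for lazy elements. We prove that every Morita equivalence between arbitrary finite groups is a product of four equivalences of these types. Under a condition at the prime 2, satisfied for example by all groups of odd order, the three-factor decomposition holds for the full Brauer–Picard group. In general four factors are necessary, and generation fails if one may not pass through other groups.

## 1. Introduction

Groups are finite, the field $k$ is algebraically closed of characteristic zero, and $\widehat N=\mathrm{Hom}(N,k^\times)$.

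A *Morita equivalence* $\Phi:H\to G$ is an equivalence class of invertible $(\mathrm{Vec}_G,\mathrm{Vec}_H)$-bimodule categories. By [ENO], this is the same as an isomorphism class of braided equivalences $\mathcal Z(\mathrm{Vec}_H)\to\mathcal Z(\mathrm{Vec}_G)$. The Morita equivalences $G\to G$ form the group
$$\mathrm{BrPic}(G):=\mathrm{BrPic}(\mathrm{Vec}_G)\cong\mathrm{BrPic}(\mathrm{Rep}\,G)\cong\mathrm{Aut}_{br}(DG\text{-mod}).$$

There are three *elementary* types of Morita equivalence.

* **Type $\mathcal B$:** induced by a tensor equivalence $\mathrm{Vec}_H\to\mathrm{Vec}_G$. This forces $H\cong G$.
* **Type $\mathcal E$:** induced by a tensor equivalence $\mathrm{Rep}\,H\to\mathrm{Rep}\,G$. The groups are then called *isocategorical*.
* **Type $\mathcal R$:** a partial dualization $\widehat N\rtimes K\to N\rtimes K$ with $N$ abelian, composed with group isomorphisms on either side (see §2).

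Write $\mathcal B(G),\mathcal E(G),\mathcal R(G)$ for the sets of elements of $\mathrm{BrPic}(G)$ of these types. An *abelian semidirect factor* is an abelian normal subgroup that has a complement.

### Previous results

Question 1.1 of Lentner and Priel [LP1], for group algebras, asks whether these three families generate $\mathrm{BrPic}(G)$, and whether $\mathrm{BrPic}(G)$ is their ordered product.

Generators for abelian $G$ were found in [FPSV]. The main theorem of [LP1] shows that every *lazy* element lies in $\mathcal B(G)\mathcal E(G)\mathcal R(G)$. It also gives a double coset decomposition of the lazy subgroup when the abelian direct factors of $G$ are elementary. For the full group, the decomposition was checked in examples in [LP1] and left open in [LP2].

Particular Brauer–Picard groups are computed in [NR, MN]. Invertible bimodules are parametrized in [D, GP], and a general composition formula is given in [Ni]. Cohomological criteria for Morita equivalence appear in [Na, NN], and Naidu [Na] showed that $N\rtimes K$ and $\widehat N\rtimes K$ are Morita equivalent. I know of no general factorization theorem beyond the lazy case.

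In [LP1], a partial dualization of $G=N\rtimes K$ requires $N\cong\widehat N$ as $K$-modules. We allow any isomorphism $\widehat N\rtimes K\cong G$, in keeping with the groupoid setting of [LP2]. For self-dual $N$ the two notions differ only by an automorphism of $G$. With the narrower notion, generation already fails for a group of order 21 (Remark 6.2).

### New results

**Theorem 1.** Let $G,H$ be arbitrary finite groups. Every Morita equivalence $\Phi:H\to G$ factors as
$$H\xrightarrow{\ e'\ }N\rtimes K\xrightarrow{\ r\ }\widehat N\rtimes K\xrightarrow{\ e\ }G\xrightarrow{\ b\ }G,$$
where $N$ is abelian, $e,e'$ have type $\mathcal E$, $r$ has type $\mathcal R$, and $b$ has type $\mathcal B$.

A group is *categorically rigid* if every group isocategorical to it is isomorphic to it. Groups of odd order are categorically rigid [EG]. Theorem 1 has the following immediate consequences, the first of which is a converse to Naidu's construction.

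**Corollary.**

1. $DG$-mod and $DH$-mod are braided equivalent if and only if, for some group $K$ and finite $K$-module $N$, the group $H$ is isocategorical to $N\rtimes K$ and $G$ is isocategorical to $\widehat N\rtimes K$. For groups of odd order, "isocategorical" may be replaced by "isomorphic".
2. If $G$ is categorically rigid, then $\mathrm{BrPic}(G)=\mathcal B(G)\,\mathcal E(G)\,\mathcal R(G)\,\mathcal E(G)$.

In §4 we define *tame* groups by the vanishing of certain 2-torsion classes of Etingof and Gelaki. A group is tame if each abelian normal 2-subgroup of order at least 16 is centralized by a Sylow 2-subgroup. This covers groups of odd order, groups with abelian Sylow 2-subgroups, groups of order not divisible by 32, and groups with $|O_2(G)|\le 8$.

**Theorem 2.** If $G$ is tame, then $\mathrm{BrPic}(G)=\mathcal B(G)\,\mathcal E(G)\,\mathcal R(G)$.

**Theorem 3.** Suppose that $G$ is tame and every abelian semidirect factor of $G$ is a semisimple $G$-module. Then $\mathrm{BrPic}(G)=\mathcal E(G)\,\mathcal R(G)\,\mathcal B(G)$. If moreover every abelian normal 2-subgroup is central, then
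$$\mathrm{BrPic}(G)=\bigsqcup_N\ \mathcal E(G)\,r_N\,\mathcal B(G).$$
Here $N$ runs over representatives of the $\mathrm{Aut}(G)$-orbits of abelian semidirect factors with $\widehat N\rtimes(G/N)\cong G$, and $r_N\in\mathcal R(G)$ is a corresponding partial dualization.

**Theorem 4.** There are a finite group $G$ and an element $\Phi\in\mathrm{BrPic}(G)$ such that:

1. $\Phi$ is not in the subgroup generated by $\mathcal B(G)$, $\mathcal E(G)$ and $\mathcal R(G)$;
2. $\Phi$ is not a product of three or fewer elementary equivalences, in any order and through any intermediate groups.

Thus both parts of the Lentner–Priel question have a negative answer in general, and the number of factors in Theorem 1 is optimal.

## 2. Preliminaries

We use the standard Morita theory of fusion categories [EGNO, Ch. 7; ENO].

A *form* on an abelian group $X$ means an alternating bicharacter. The map sending a cocycle $c$ to $\mathrm{Alt}(c)(x,y)=c(x,y)/c(y,x)$ identifies $H^2(X,k^\times)$ with the group of forms. The number of irreducible $c$-projective representations of $X$ is the order of the radical of $\mathrm{Alt}(c)$.

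### Module categories

We use the following results of Ostrik [O]. Indecomposable left $\mathrm{Vec}_G$-module categories $M_G(L,\varphi)$ are classified by conjugacy classes of pairs $L\le G$, $\varphi\in H^2(L,k^\times)$. The category $M_G(L,\varphi)$ has rank $[G:L]$. Write $\langle\mathcal X,\mathcal Y\rangle$ for the rank of the category of module functors $\mathcal X\to\mathcal Y$. Then
$$\langle M_G(L,\varphi),M_G(L',\varphi')\rangle=\sum_{g\in L\backslash G/L'}\big|\mathrm{Irr}_{\,{}^g\varphi'/\varphi}(L\cap{}^gL')\big|,\tag{1}$$
where $\mathrm{Irr}_c$ denotes the set of irreducible $c$-projective representations.

Put $\mathrm{Reg}=M_G(1,1)$ and $\mathrm{Triv}=M_G(G,1)$. The group will be clear from the context. A Morita equivalence $\Phi:H\to G$ carries $\mathrm{Vec}_H$-module categories to $\mathrm{Vec}_G$-module categories by relative tensor product, and it preserves $\langle\,,\rangle$.

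### Invertible bimodules

A $(\mathrm{Vec}_G,\mathrm{Vec}_H)$-bimodule category is a $\mathrm{Vec}_{G\times H}$-module category. By [D, Cor. 3.6.3] and [GP, Thm. 7.9], the invertible ones are the $M_{G\times H}(U,\psi)$ such that:

* $U$ projects onto $G$ and onto $H$;
* the normal subgroups $A=U\cap G$ and $B=U\cap H$ are abelian;
* the form $\omega=\mathrm{Alt}(\psi|_W)$ on $W=A\oplus B$ pairs $A$ and $B$ perfectly.

We keep this notation for $\Phi=M_{G\times H}(U,\psi)$, and set
$$Q=U/W\cong G/A\cong H/B,\qquad \mu=\omega|_A,\qquad\nu=\omega|_B.$$
Let $\widetilde U$ be the central extension of $U$ by $k^\times$ defined by $\psi$. Then $\omega$ is the commutator map on the preimage of $W$, so it is $Q$-invariant.

Restricting the bimodule to $G$ gives $\Phi\,\mathrm{Reg}\simeq M_G(A,\mu)$. We call $(A,\mu)$ the *left datum* of $\Phi$.

**Lemma 2.1.** Let $L\le G$, $K\le H$ and $\varphi\in H^2(L,k^\times)$. Suppose that $(L\times K)U=G\times H$ and that $D=(L\times K)\cap U$ is abelian. Then $\langle M_G(L,\varphi),\Phi M_H(K,1)\rangle$ is the order of the radical of $\mathrm{Alt}(\psi/\varphi)$ on $D$.

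*Proof.* The category $\Phi M_H(K,1)$ consists of right $k[K]$-modules in the bimodule category, that is, of its $K$-equivariant objects. A module functor out of $M_G(L,\varphi)$ is a $\varphi$-twisted $L$-equivariant object of its target. So the functor category in question consists of the $(\varphi\times1)$-twisted $(L\times K)$-equivariant objects of $M_{G\times H}(U,\psi)$. Its rank is
$$\langle M_{G\times H}(L\times K,\varphi\times1),M_{G\times H}(U,\psi)\rangle.$$
Now apply (1), in which there is a single double coset. ∎

In particular,
$$\langle\mathrm{Triv},\Phi\,\mathrm{Reg}\rangle=|\mathrm{rad}\,\mu|,\qquad\langle\mathrm{Reg},\Phi\,\mathrm{Triv}\rangle=|\mathrm{rad}\,\nu|.\tag{2}$$

**Lemma 2.2.** Let $\mathcal X=M_G(V,\theta)$, with $V$ abelian and normal and $\theta$ a $G$-invariant form. Let $\mathcal Y$ be a module category with $\langle\mathcal X,\mathcal Y\rangle=1$. Then there are a group $G'$ and a Morita equivalence $\Psi:G'\to G$ with $\Psi\,\mathrm{Reg}\simeq\mathcal X$ and $\Psi\,\mathrm{Triv}\simeq\mathcal Y$.

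*Proof.* The category $\mathcal X$ is an invertible $(\mathrm{Vec}_G,\mathcal D)$-bimodule category, where $\mathcal D$ is the dual fusion category. By (1), $\mathcal D$ has rank $[G:V]\,|V|=|G|$. This equals its Frobenius–Perron dimension, so $\mathcal D$ is pointed.

The $\mathcal D$-module category corresponding to $\mathcal Y$ is the category of module functors $\mathcal X\to\mathcal Y$. It has rank one, so it defines a fiber functor on $\mathcal D$. The reconstructed Hopf algebra is cosemisimple with only one-dimensional simple comodules, so it is a group algebra $kG'$. Thus $\mathcal D$ with this fiber functor is $\mathrm{Vec}_{G'}$ with its forgetful functor. ∎

**Lemma 2.3.** Let $\Phi:H\to G$ be a Morita equivalence.

1. $\Phi$ has type $\mathcal B$ if and only if $\Phi\,\mathrm{Reg}\simeq\mathrm{Reg}$. It has type $\mathcal E$ if and only if $\Phi\,\mathrm{Triv}\simeq\mathrm{Triv}$.
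2. $\Phi$ has both types if and only if it is induced by a group isomorphism.
3. If $\langle\mathrm{Reg},\Phi\,\mathrm{Triv}\rangle=1$, then $\Phi=be$ with $b\in\mathcal B(G)$ and $e:H\to G$ of type $\mathcal E$.

*Proof.* Parts 1 and 2 are standard; compare [MN, §3.3]. An invertible $(\mathcal C,\mathcal D)$-bimodule category identifies $\mathcal D$ with the dual of its underlying left module category. It is therefore induced by a tensor equivalence exactly when that left module category is $\mathcal C$. This gives the first assertion. The second follows by transporting along the invertible $(\mathrm{Vec}_G,\mathrm{Rep}\,G)$-bimodule category $\mathrm{Triv}$ and its analogue for $H$.

A tensor equivalence $\mathrm{Vec}_H\to\mathrm{Vec}_G$ consists of a group isomorphism and a class $\beta\in H^2(G,k^\times)$. It sends $\mathrm{Triv}$ to $M_G(G,\beta^{\pm1})$, the sign depending on conventions. This gives part 2.

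For part 3, Lemma 2.2 gives $b$ with $b\,\mathrm{Reg}\simeq\mathrm{Reg}$ and $b\,\mathrm{Triv}\simeq\Phi\,\mathrm{Triv}$. By part 1, $b$ has type $\mathcal B$, so we may identify its source with $G$. Also by part 1, $b^{-1}\Phi$ has type $\mathcal E$. ∎

### Partial dualizations

For a finite $K$-module $N$, the partial dualization
$$r_{N,K}:\widehat N\rtimes K\to N\rtimes K$$
is the bimodule category $\mathrm{Vec}_K$ on which both groups act through $K$, with middle associator given by the evaluation pairing. On Drinfeld centers it keeps the underlying Yetter–Drinfeld module over $K$ and exchanges the action and the grading of the abelian factor; see [BLS], [LP1, §6.1] and [LP2, §3.5]. In the parametrization above,
$$U=(N\oplus\widehat N)\rtimes K,\qquad\psi\big((n,\chi,x),(n',\chi',x')\big)=(x\cdot\chi')(n).$$

We have
$$r_{N,K}\,\mathrm{Reg}\simeq M_{N\rtimes K}(N,1),\qquad r_{N,K}\,\mathrm{Triv}\simeq M_{N\rtimes K}(K,1).\tag{3}$$
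The first equivalence holds because $\psi$ is trivial on $N$. For the second, note that $\psi$ is trivial on $\widehat N\rtimes K$. The simple objects of the indecomposable module category $r_{N,K}\mathrm{Triv}$ are therefore the $|N|$ characters of $\widehat N$, and the trivial character has a $K$-equivariant structure. Its stabilizer has index $|N|$, so it equals $K$, with trivial cocycle.

The cocycle $\psi$ is also trivial on $N\rtimes K$, so the same argument applies to the opposite bimodule. By Lemma 2.3(2), $r_{N,K}^{-1}$ agrees with $r_{\widehat N,K}$ up to a group isomorphism. Thus all three types are closed under inversion.

## 3. Proof of Theorem 1

Fix $\Phi:H\to G$. Since $\omega$ pairs $A$ and $B$ perfectly, there are unique $Q$-module maps $f:A\to B$ and $g:B\to A$ with
$$\omega(a',fa)=\mu(a',a),\qquad\omega(b',gb)=\nu(b',b).$$
Define an endomorphism $T$ and a nondegenerate form $\omega_0$ on $W$ by
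$$T(a+b)=gb+fa,\qquad\omega_0(a+b,a'+b')=\omega(a,b')\,\omega(b,a').$$
Then $\omega_0(x,Ty)=(\mu\oplus\nu)(x,y)$. Since $\omega_0$ and $\mu\oplus\nu$ are alternating, it follows that
$$\omega_0(Tx,y)=\omega_0(x,Ty),\qquad\omega(x,y)=\omega_0((1+T)x,y).\tag{4}$$

**Lemma 3.1.** There are $Q$-module decompositions $A=A_0\oplus A_1$ and $B=B_0\oplus B_1$ such that, with $W_i=A_i\oplus B_i$:

1. $W_0$ and $W_1$ are $T$-stable and $\omega$-orthogonal, and $\omega$ pairs $A_i$ and $B_i$ perfectly;
2. $T$ is nilpotent on $W_0$, and $\omega$ is nondegenerate on $W_0$;
3. $f:A_1\to B_1$ and $g:B_1\to A_1$ are isomorphisms, and $\omega$ is nondegenerate on each of $A_1$ and $B_1$.

*Proof.* Take the Fitting decomposition $W_0=\ker T^{2n}$, $W_1=\mathrm{im}\,T^{2n}$ for large $n$. Since $T^2$ preserves $A$ and $B$, each $W_i$ is the sum of its intersections with $A$ and $B$. By (4), the two summands are orthogonal for $\omega_0$, and hence for $\omega$. In particular $\omega_0$ is nondegenerate on each. This proves part 1.

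On $W_0$ the map $1+T$ is invertible, so (4) gives part 2. On $W_1$ the map $T$ is invertible and exchanges $A_1$ with $B_1$. Part 3 then follows from the definitions of $f$ and $g$. ∎

**Step 1: changing the source.** Let $\lambda$ be the form on $A$ pulled back from $\mu|_{A_1}$ along the projection $A\to A_1$. It is $G$-invariant, with radical $A_0$.

Pull $\lambda$ back to $W$ and consider the form $\omega/\lambda$. The summands $W_0$ and $W_1$ remain orthogonal. On $W_0$ the form equals $\omega$, so it is nondegenerate there. On $W_1$ it is trivial on $A_1$ and pairs $A_1$ perfectly with $B_1$, so it is nondegenerate there too. Lemma 2.1, applied to $A\times H$, gives
$$\langle M_G(A,\lambda),\Phi\,\mathrm{Triv}\rangle=1.$$

By Lemma 2.2 there is $\Phi':H'\to G$ with
$$\Phi'\,\mathrm{Reg}\simeq M_G(A,\lambda),\qquad\Phi'\,\mathrm{Triv}\simeq\Phi\,\mathrm{Triv}.\tag{5}$$
By Lemma 2.3, $e'=\Phi'^{-1}\Phi$ has type $\mathcal E$. Let $U',B',\omega'$ be the data attached to $\Phi'$. By (5), $U'\cap G=A$ and $\omega'|_A=\lambda$.

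**Step 2: the new source splits.** Put
$$N=\{b\in B':\omega'(b,A_1)=1\}.$$
This is an abelian normal subgroup of $H'$, and $\omega'$ identifies it with $\widehat{A_0}$.

The preimage of $A_0$ in $\widetilde{U'}$ is abelian and $k^\times$ is divisible. So the set $\Sigma$ of homomorphic sections $A_0\to\widetilde{U'}$ is nonempty, and it is a torsor under $\widehat{A_0}$. The group $U'$ acts on $\Sigma$ by conjugation:
$$(u\cdot s)(a)=\tilde u\,s(u^{-1}au)\,\tilde u^{-1}.$$
An element $w\in A\oplus B'$ acts by multiplication by the character $\omega'(w,-)|_{A_0}$.

Since $A_0=\mathrm{rad}\,\lambda$, the subgroup $A$ acts trivially. Hence $H'=U'/A$ acts on $\Sigma$, and $N$ acts simply transitively. If $K\le H'$ is the stabilizer of a point, then
$$H'=N\rtimes K,\qquad K\cap B'=\{b\in B':\omega'(b,A_0)=1\}.\tag{6}$$

**Step 3: the remaining factor.** By Lemma 3.1, $\omega$ is nondegenerate on $A_0\oplus B=W_0\oplus B_1$. Lemma 2.1 and (5) give
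$$1=\langle M_G(A_0,1),\Phi\,\mathrm{Triv}\rangle=\langle M_G(A_0,1),\Phi'\,\mathrm{Triv}\rangle.$$
Applying Lemma 2.1 to $\Phi'$, we conclude that $\omega'$ is nondegenerate on $A_0\oplus B'$.

In this group $A_0$ is isotropic, and by (6) its orthogonal is $A_0^\perp=A_0\oplus(K\cap B')$. Therefore $\omega'$ is nondegenerate on $K\cap B'\cong A_0^\perp/A_0$.

Since $KB'=H'$, we have $(1\times K)U'=G\times H'$. Also $(1\times K)\cap U'=K\cap B'$. By (3) and Lemma 2.1,
$$\langle\mathrm{Reg},\Phi' r_{N,K}\,\mathrm{Triv}\rangle=\langle\mathrm{Reg},\Phi' M_{H'}(K,1)\rangle=1.$$
Lemma 2.3(3) gives $\Phi' r_{N,K}=be$. Hence $\Phi=b\,e\,r_{N,K}^{-1}\,e'$. ∎

## 4. Proof of Theorem 2

We recall a cohomology class of Etingof and Gelaki [EG]. Let $X$ be a finite $Q$-module with an invariant form $\theta$, possibly degenerate. Let $\widetilde X$ be the central extension of $X$ by $k^\times$ with commutator $\theta$. Consider the pairs $(q,\alpha)$, where $q\in Q$ and $\alpha$ is an automorphism of $\widetilde X$ fixing $k^\times$ pointwise and inducing $q$ on $X$. They form an extension
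$$1\to\widehat X\to\Gamma(X,\theta)\to Q\to1.$$
Denote its class by $\delta_Q(\theta)\in H^2(Q,\widehat X)$.

Explicitly, choose a cocycle $c$ with $\mathrm{Alt}(c)=\theta$ and functions $z_q:X\to k^\times$ with $(q\cdot c)/c=\partial z_q$. Then $\delta_Q(\theta)$ is represented by
$$(q,q')\longmapsto z_q\,(q\cdot z_{q'})\,z_{qq'}^{-1}.$$
This formula shows that $\delta_Q$ is additive in $\theta$, and is natural for module maps and for homomorphisms of the acting group. It vanishes if $c$ can be chosen invariant. In particular it vanishes if $|X|$ is odd, since one can take $c=\theta^{1/2}$.

**Definition.** A group $G$ is *tame* if $\delta_{G/C_G(V)}(\theta)=0$ for every abelian normal 2-subgroup $V$ and every $G$-invariant nondegenerate form $\theta$ on $V$.

We check the sufficient condition stated in the introduction. Such a $V$ has square order. If a Sylow 2-subgroup centralizes $V$, then $G/C_G(V)$ has odd order and the relevant $H^2$ vanishes. If $|V|=4$, then $V\cong\mathbb F_2^2$ and $G/C_G(V)\le\mathrm{GL}_2(\mathbb F_2)$. In that case $\widehat V$ is free over the $\mathbb F_2$-group algebra of a Sylow 2-subgroup of $G/C_G(V)$, so $H^2$ vanishes again. The only other nontrivial $V$ have order at least 16.

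Return to $\Phi:H\to G$. Let $\varepsilon=(\varepsilon_A,\varepsilon_B)\in H^2(Q,W)$ be the class of the extension $U$. Its components are the classes of $G=U/B$ and $H=U/A$.

**Lemma 4.1.** Let $\omega^\flat:W\to\widehat W$ be the map $w\mapsto\omega(w,-)$. Then $\omega^\flat_*\varepsilon=\delta_Q(\omega)$.

*Proof.* Conjugation in $\widetilde U$ defines a homomorphism $U\to\Gamma(W,\omega)$. It induces the identity on $Q$ and restricts to $\omega^\flat$ on $W$. It is thus a morphism of extensions. ∎

**Proposition 4.2.** Suppose $\delta_Q(\mu)=0$ and $\delta_Q(\nu)=0$. Then:

1. $A_0$ is a semidirect factor of $G$;
2. $H=B_0\rtimes K$ and $G\cong\widehat{B_0}\rtimes K$ for some $K\le H$;
3. $\Phi=ber$ with $b\in\mathcal B(G)$, $e\in\mathcal E(G)$, and $r:H\to G$ of type $\mathcal R$.

*Proof.* We have $\omega=\omega_0\cdot(\mu\oplus\nu)$. The form $\omega_0$ is the alternation of the invariant bicharacter $(a+b,a'+b')\mapsto\omega(a,b')$. Hence $\delta_Q(\omega)=0$.

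By Lemma 4.1, (4) and the nondegeneracy of $\omega_0$, we get $(1+T)_*\varepsilon=0$. Since $1+T$ is invertible on $W_0$, taking components gives
$$\varepsilon_{A_0}=0,\qquad\varepsilon_{B_0}=0,\qquad\varepsilon_{B_1}=-f_*\varepsilon_{A_1}.$$
The first equation proves part 1. The second gives $H=B_0\rtimes K$, where $K\cap B=B_1$ and $K$ is the extension of $Q$ by $B_1$ with class $\varepsilon_{B_1}$.

The group $\widehat{B_0}\rtimes K$ is the extension of $Q$ by $\widehat{B_0}\oplus B_1$ with class $(0,\varepsilon_{B_1})$. The isomorphisms $A_0\cong\widehat{B_0}$ and $-f:A_1\to B_1$ carry $\varepsilon_A$ to this class. This proves part 2.

Finally, $KB=H$ and $\omega$ is nondegenerate on $K\cap B=B_1$. By (3) and Lemma 2.1, $\langle\mathrm{Reg},\Phi r_{B_0,K}\mathrm{Triv}\rangle=1$. Identify the source of $r_{B_0,K}$ with $G$ using part 2, and apply Lemma 2.3(3). ∎

**Lemma 4.3.** If $G$ is tame, then $\delta_Q(\nu)=0$. If $H$ is tame, then $\delta_Q(\mu)=0$. Tame groups are categorically rigid.

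*Proof.* Since $\ker g=\mathrm{rad}\,\nu$, the form $\nu$ is pulled back from an invariant nondegenerate form on $g(B)\le A$, which is an abelian normal subgroup of $G$. The class of the odd part of this form vanishes. The class of its part on the Sylow 2-subgroup $V$ of $g(B)$ is inflated from the quotient $G/C_G(V)$ of $Q$, so it vanishes by tameness. Naturality gives $\delta_Q(\nu)=0$. The second assertion is symmetric.

The last assertion is essentially in [EG]. To prove it here, let $\Phi:H\to G$ have type $\mathcal E$, with $G$ tame. Since $\Phi\,\mathrm{Triv}\simeq\mathrm{Triv}$, (2) shows that $\mu$ and $\nu$ are nondegenerate. Thus $W_0=0$, and tameness of $G$ also gives $\delta_Q(\mu)=0$. Proposition 4.2(2) now gives $G\cong H$. ∎

Theorem 2 follows from Lemma 4.3 and Proposition 4.2 with $H=G$. ∎

**Remark 4.4.** Proposition 4.2 also applies to every lazy element, for every group $G$. By the formula for the action on simple objects in [LP1, §4.1], a lazy autoequivalence sends $\mathrm{Rep}\,G$ to a subcategory supported in $Z(G)$. This support is $A$ [NN]. So $Q$ acts trivially on $A$ and on $B\cong\widehat A$, and both classes vanish. The dualized subgroup $B_0$ is then a central direct factor, as in [LP1].

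## 5. Proof of Theorem 3

Let $\Phi\in\mathrm{BrPic}(G)$. By Lemma 4.3 and Proposition 4.2, $A_0$ is a semidirect factor, hence semisimple. It contains $\mathrm{rad}\,\mu=\ker f$. So $A=\mathrm{rad}\,\mu\oplus A'$ for some normal subgroup $A'$ of $G$, and $\mu$ is nondegenerate on $A'$.

Apply Lemma 2.2 to $M_G(A',\mu)$ and $\mathrm{Triv}$. Since $G$ is categorically rigid, we obtain $e\in\mathcal E(G)$ with $e\,\mathrm{Reg}\simeq M_G(A',\mu)$. Let $(N,\mu')$ be the left datum of $e^{-1}\Phi$. By (1) and (2),
$$[G:N]=\langle M_G(A',\mu),M_G(A,\mu)\rangle=[G:A]\,|A'|,$$
$$|\mathrm{rad}\,\mu'|=\langle\mathrm{Triv},\Phi\,\mathrm{Reg}\rangle=|\mathrm{rad}\,\mu|.$$
Hence $|N|=|\mathrm{rad}\,\mu|=|\mathrm{rad}\,\mu'|$, so $\mu'$ is trivial.

For $e^{-1}\Phi$ the map $f$ is therefore zero, and the summand $A_0$ is all of $N$. By Proposition 4.2, $G=N\rtimes K$ for some $K$. By (3) and Lemma 2.3, $r_{N,K}^{-1}e^{-1}\Phi$ has type $\mathcal B$. Thus $\widehat N\rtimes K\cong G$, and
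$$\Phi\in\mathcal E(G)\,r_N\,\mathcal B(G),\qquad\text{where } r_N\,\mathrm{Reg}\simeq M_G(N,1).$$
This proves the first assertion.

Since $\mathcal B(G)$ is the stabilizer of $\mathrm{Reg}$, the subgroups $N$ and $N'$ give the same double coset exactly when $eM_G(N,1)\simeq M_G(N',1)$ for some $e\in\mathcal E(G)$. This holds if they lie in the same $\mathrm{Aut}(G)$-orbit.

Conversely, suppose that such an $e$ exists and that all abelian normal 2-subgroups are central. The left datum $(V,\theta)$ of $e$ is nondegenerate by (2). The corresponding form on $\widehat V$ is the alternation of a $G$-invariant bicharacter $J$: take a square root on the odd part, and any bicharacter with the required alternation on the central 2-part.

Viewed in $kV\otimes kV$, the element $J$ is a twist commuting with $x\otimes x$ for all $x\in G$. It defines a tensor structure on the identity functor of $\mathrm{Rep}\,G$, and hence an element $e_J\in\mathcal E(G)$. By the standard correspondence between twists and fiber functors of $\mathrm{Rep}\,G$ (see [EG]), $e_J\mathrm{Reg}\simeq M_G(V,\theta^{\pm1})$. Replacing $J$ by $J^{-1}$ if necessary, we may assume the sign is positive. Lemma 2.3(2) then gives $e=e_J\alpha$ with $\alpha\in\mathrm{Aut}(G)$.

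The module category $M_G(N,1)$ corresponds to the $\mathrm{Rep}\,G$-module category $\mathrm{Rep}\,N$. From the latter one recovers $N$ as the common kernel of those representations of $G$ that send every object to a multiple of itself. This set of representations is unchanged by $e_J$, which fixes all objects of $\mathrm{Rep}\,G$. Hence $N'=\alpha(N)$. ∎

## 6. Proof of Theorem 4

### A determinant

For $\Phi:H\to G$, let $d(\Phi)$ be the class of $|A|=|B|$ in $\mathbb Q_{>0}/\mathbb Q_{>0}^2$. This is a version of the determinant of [ENO].

**Lemma 6.1.** The map $d$ is multiplicative. It is trivial on types $\mathcal B$ and $\mathcal E$, and $d(r_{N,K})=|N|$.

*Proof.* Let $\Phi_1:H\to G$ and $\Phi_2:L\to H$. Let $(P,\theta)$ and $(P',\theta')$ be the left data of $\Phi_1^{-1}$ and $\Phi_2$. By (1), the bimodule category $\Phi_1\Phi_2$ has rank
$$\langle\Phi_1^{-1}\mathrm{Reg},\Phi_2\mathrm{Reg}\rangle=\frac{|H|\,|P\cap P'|}{|P|\,|P'|}\cdot\big|\mathrm{rad}\big((\theta'/\theta)|_{P\cap P'}\big)\big|.$$
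The radical of a form has square index. Modulo squares, this rank is therefore $|H|/(|P||P'|)$. It also equals $|G|/d(\Phi_1\Phi_2)$ modulo squares, and $|G|=|H|$. This proves multiplicativity.

For type $\mathcal B$ we have $A=1$. For type $\mathcal E$ the form $\mu$ is nondegenerate, so $|A|$ is a square. The last claim follows from (3). ∎

**Remark 6.2.** Let $G=C_7\rtimes C_3$ be nonabelian. Its only nontrivial abelian normal subgroup is $C_7$, which is not self-dual as a $C_3$-module. However, inversion on $C_3$ gives $\widehat{C_7}\rtimes C_3\cong G$. So $\mathrm{BrPic}(G)$ contains an element with $d=7$, whereas all generators in the narrow sense of [LP1] have $d=1$.

### A module of order $2^9$

Fix a primitive fourth root of unity $i\in k$. Let
$$X=V\oplus C\oplus V',\qquad V=V'=(\mathbb Z/4)^2,\qquad C=\mathbb Z/2.$$
Let $Q_0$ be the group of automorphisms of $X$ that preserve $V$ and $V\oplus C$, and that act with determinant 1 on $V$ and on $X/(V\oplus C)\cong V'$. The form
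$$\mu\big((v,c,v'),(w,c',w')\big)=i^{\det(v',w')}$$
is $Q_0$-invariant.

**Lemma 6.3.**

1. $X$ is an indecomposable $Q_0$-module.
2. $\widehat X$ is isomorphic to the twist of $X$ by an automorphism $\tau$ of $Q_0$.
3. $\delta_{Q_0}(\mu)\ne0$.

*Proof.* (1) A nonzero submodule $Y$ contains an element $x$ of order 2. If $x\notin V$, there is a homomorphism $h:X\to V$ that kills $V$ and has $h(x)\neq0$. Since $1+h\in Q_0$, we have $h(x)\in Y$. So in either case $Y$ contains an element of order 2 in $V$. The group $\mathrm{SL}_2(\mathbb Z/4)$ permutes these elements transitively. Hence every nonzero submodule contains $2V$, and $X$ is indecomposable.

(2) The symmetric pairing
$$\big[(v,c,v'),(w,c',w')\big]=i^{\,v\cdot w'+v'\cdot w}(-1)^{cc'}$$
is perfect, and $V$ and $V\oplus C$ are each other's annihilators. Define $\tau(q)$ by $[\tau(q)x,qy]=[x,y]$. Then $\tau(q)$ preserves both subgroups. Its matrices on $V$ and $V'$ are the inverse transposes of the matrices of $q$ on $V'$ and $V$, respectively. So $\tau$ is an automorphism of $Q_0$, and the pairing gives the required isomorphism.

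(3) This is the computation underlying the isocategorical groups of order 64 in [IK]. The central extension $\widetilde{V'}$ is generated by $k^\times$ and elements $u,v$ with
$$u^4=v^4=1,\qquad uv=i\,vu.$$
Consider the commuting involutions
$$s=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad t=\begin{pmatrix}1&2\\0&1\end{pmatrix}$$
of $V'$, extended by the identity on $V\oplus C$. They lie in $Q_0$.

If $\delta_{Q_0}(\mu)=0$, then by naturality $s$ and $t$ lift to commuting involutions of $\widetilde{V'}$ fixing $k^\times$. Such lifts have the form
$$s(u)=\alpha\,uv^2,\quad s(v)=\beta v,\qquad t(u)=\gamma u,\quad t(v)=\eta\,vu^2,$$
and $t^2=1$ forces $\gamma^2=\eta^2=1$. Since $(vu^2)^2=-v^2$, we get
$$st(u)=\alpha\gamma\,uv^2,\qquad ts(u)=-\alpha\gamma\,uv^2.$$
So the lifts do not commute, a contradiction. ∎

### The group

Let $S=\mathrm{PSL}_2(\mathbb F_7)$ and let $Q=S^{Q_0}\rtimes Q_0$ be the regular wreath product. An abelian normal subgroup of $Q$ meets $S^{Q_0}$ trivially, so it centralizes $S^{Q_0}$, and hence it is trivial.

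Let $Q$ act on $X$ through $Q_0$. Restriction to $Q_0$ shows that $\delta_Q(\mu)\ne0$. The automorphism $\tau$ extends to $Q$ by permuting the coordinates of $S^{Q_0}$. Therefore $G_1=X\rtimes Q$ is isomorphic to $\widehat X\rtimes Q$, and there is $r\in\mathcal R(G_1)$ with $d(r)=2^9\equiv2$.

By (1), $\langle M_{G_1}(X,\mu),M_{G_1}(Q,1)\rangle=1$. Lemma 2.2 gives a Morita equivalence $\Psi:G_0\to G_1$ with left datum $(X,\mu)$. Its source is an extension
$$1\to B\to G_0\to Q\to1,\qquad B\cong\widehat X.\tag{7}$$
This extension does not split. Otherwise both components of the class $\varepsilon$ of $\Psi$ would vanish. Lemma 4.1 would give $\delta_Q(\omega)=0$, and restriction to $X$ would give $\delta_Q(\mu)=0$.

Set $G=G_0\times S$.

**Lemma 6.4.** $G$ has no nontrivial abelian semidirect factor.

*Proof.* Suppose $G=N\rtimes K$ with $N$ abelian. The quotient $G/B=Q\times S$ has no nontrivial abelian normal subgroup, so $N\le B$. Then $B=N\oplus(B\cap K)$. The subgroup $B\cap K$ is normalized by $K$ and by $B$, hence by $G$. The module $B\cong\widehat X$ is indecomposable by Lemma 6.3(1), so $N=1$ or $N=B$. In the second case $K\cap G_0$ would split (7). ∎

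Let $\beta$ be the nontrivial class in $H^2(S,k^\times)\cong\mathbb Z/2$, and let $b_\beta\in\mathcal B(S)$ be the corresponding element. Define
$$\Phi=(\Psi^{-1}r\,\Psi)\boxtimes b_\beta\in\mathrm{BrPic}(G).$$
By Lemma 6.1, $d(\Phi)=2$.

**Proof of Theorem 4(1).** By Lemma 6.4, every equivalence of type $\mathcal R$ with source or target $G$ is induced by a group isomorphism. So $d$ is trivial on $\mathcal B(G)$, $\mathcal E(G)$ and $\mathcal R(G)$, and hence on the subgroup they generate. This subgroup does not contain $\Phi$. ∎

**Proof of Theorem 4(2).** Suppose $\Phi=xyz$ with $x,y,z$ elementary, allowing identities. By Lemma 6.4, each of $x,z$ has type $\mathcal B$ or $\mathcal E$. Thus $d(y)=2$, so $y$ dualizes a nontrivial abelian factor. By Lemma 6.4 again, neither the source nor the target of $y$ is isomorphic to $G$. Hence $x$ and $z$ both have type $\mathcal E$. By (3),
$$\Phi\,\mathrm{Triv}\simeq x\,M_{G'}(K,1)\tag{8}$$
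for a subgroup $K$ of the source $G'$ of $x$.

To $M_G(L,\varphi)$ attach the list of degrees of the irreducible $\varphi$-projective representations of $L$. The corresponding indecomposable $\mathrm{Rep}\,G$-module category is the category of these representations, up to inverting $\varphi$. The action is by restriction and tensor product. The list of degrees is therefore a positive common eigenvector for the action, and by the Frobenius–Perron theorem such a vector is unique up to a scalar. Consequently, equivalences of type $\mathcal E$ preserve the list up to a common scalar.

The list for $M_{G'}(K,1)$ consists of integers and contains 1. By (8), the smallest entry in the list for $\Phi\,\mathrm{Triv}$ divides all the other entries.

On the other hand, the definition of $\Phi$ gives
$$\Phi\,\mathrm{Triv}\simeq M_G(L\times S,\varphi\times\beta)$$
for some $L\le G_0$ and some $\varphi$. The $\beta$-projective degrees of $S$ are the degrees of the faithful irreducible representations of $\mathrm{SL}_2(\mathbb F_7)$, namely $4,4,6,6,8$. Let $m$ be the smallest $\varphi$-projective degree of $L$. The list for $\Phi\,\mathrm{Triv}$ has smallest entry $4m$ and contains $6m$. This is a contradiction. ∎
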